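\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{R}}

\begin{document}

\title[An optimal gap theorem on Cartan--Hadamard manifolds]
{An optimal gap theorem on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C20, 53C24}

\begin{abstract}
We prove that a Cartan--Hadamard manifold is Euclidean if the average of its
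scalar curvature over geodesic balls of radius $r$ is $o(r^{-2})$ along a
divergent sequence of radii. This follows from a sharp upper bound for the volume
of a ball in terms of its total scalar curvature. The corresponding gap theorem
for hyperbolic space is also obtained.
\end{abstract}

\keywords{gap theorem, non-positive curvature, average curvature decay}

\maketitle

\section{Introduction}

A gap theorem asserts that curvature of a fixed sign cannot decay too quickly at
infinity without vanishing identically. The first results of this kind were
found in K\"ahler geometry by Siu--Yau \cite{SiuYau} and Mok--Siu--Yau
\cite{MokSiuYau}, and Riemannian versions for both signs of curvature were
proved by Greene--Wu \cite{GreeneWu}. Here we consider Cartan--Hadamard
manifolds, that is, complete simply connected manifolds with $\sec\leq 0$.
By \cite{GreeneWu} and the subsequent work of Gromov \cite{BGS} and
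Kasue--Sugahara \cite{KasueSugahara}, such a manifold of dimension $n\geq 3$ is
flat if $|\Rm|=o(r^{-2})$ point-wise. Seshadri \cite{Seshadri} gave an elementary
proof, and showed that $\sec\leq -1$ and $\sec+1=o(e^{-2r})$ force the metric to
be hyperbolic.

When the curvature is non-negative, point-wise decay has been replaced by decay
on average. Denote the scalar curvature by $\Sc$ and put
\begin{equation}
k(x_0,r):=r^2\fint_{B(x_0,r)}|\Sc|\dv .
\end{equation}
Ni \cite{Ni} proved that a complete non-compact K\"ahler manifold with
non-negative bisectional curvature is flat if $k(x_0,r)=o(1)$, and this rate is
optimal. Chan--Lee \cite{ChanLee} recently obtained the same conclusion for
Riemannian manifolds with non-negative complex sectional curvature. It is natural
to ask whether the other half of the Greene--Wu theorem has such a form:
\emph{is a Cartan--Hadamard manifold with $k(x_0,r)=o(1)$ flat?}

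The difficulty is the volume in the denominator. Without a lower Ricci bound, the
average could be small merely because the balls are very large. The volume
comparison of Petersen--Wei \cite{PetersenWei} requires an $L^p$ curvature bound
with $p>n/2$, and for $n\geq 3$ an $L^1$ bound gives no control of volume on
general manifolds. Indeed, any number of copies of $\R^n$ can be joined near one
point by thin necks with $\int|\Rm|$ arbitrarily small.

We answer the question affirmatively, with the best constant. Let $\omega_n$ be
the volume of the unit ball of $\R^n$. On a Cartan--Hadamard manifold the
asymptotic volume ratio
$$\AVR(g):=\lim_{r\to+\infty}\frac{\Vol\, B(x_0,r)}{\omega_nr^n}\in[1,+\infty]$$
exists, is independent of $x_0$, and equals $1$ only for Euclidean space.

\begin{thm}\label{thm:gap}
Let $(M^n,g)$, $n\geq 3$, be a Cartan--Hadamard manifold and $x_0\in M$. Then
\begin{equation}\label{eqn:gap}
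\liminf_{r\to+\infty}k(x_0,r)\geq 2n\left(1-\frac1{\AVR(g)}\right).
\end{equation}
In particular,
\begin{enumerate}
\item[(i)] if $\liminf_{r\to+\infty}k(x_0,r)=0$, then $(M,g)$ is isometric to
$\R^n$;
\item[(ii)] if $\liminf_{r\to+\infty}k(x_0,r)<2n$, then $(M,g)$ has Euclidean
volume growth.
\end{enumerate}
\end{thm}

Equality in \eqref{eqn:gap} is attained for every value of $\AVR(g)$ in
$[1,+\infty]$, so neither (i) nor (ii) can be improved, see
Remark~\ref{rem:sharp}. Theorem~\ref{thm:gap} is a consequence of the following
reverse form of G\"unther's inequality $\Vol\, B(x_0,r)\geq\omega_nr^n$
\cite{Gunther}.

\begin{thm}\label{thm:vol}
Let $(M^n,g)$, $n\geq 3$, be a Cartan--Hadamard manifold, $x_0\in M$ and
$\rho=d(x_0,\cdot)$. Then for all $r>0$,
\begin{equation}\label{eqn:vol}
\begin{split}
\Vol\, B(x_0,r)-\omega_nr^n
&\leq\frac{n-1}4\int_{B(x_0,r)}(r-\rho)^2|\Sc|\dv\\
&\leq\frac{r^2}{2n}\int_{B(x_0,r)}|\Sc|\dv .
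\end{split}
\end{equation}
\end{thm}

Under $\sec\geq0$, Petrunin \cite{Petrunin} showed that
$r^{2-n}\int_{B(x_0,r)}\Sc$ is bounded by a dimensional constant, see also
\cite{Xu} for sharp asymptotic bounds. Under $\sec\leq 0$, boundedness of the
same quantity turns out to characterize Euclidean volume growth.

\begin{cor}\label{cor:growth}
Let $(M^n,g)$, $n\geq 3$, be a Cartan--Hadamard manifold and $x_0\in M$.
\begin{enumerate}
\item[(a)] The limit
$\Lambda=\lim_{r\to+\infty}r^{2-n}\int_{B(x_0,r)}|\Sc|\dv\in[0,+\infty]$ exists,
and
$$2n\omega_n\big(\AVR(g)-1\big)\leq\Lambda\leq C(n)\,\AVR(g)\big(\AVR(g)-1\big).$$
\item[(b)] If $D>n$ and $k(x_0,r)\leq\frac{2D(D-1)}{n-1}$ for all large $r$, then
$\Vol\, B(x_0,r)=O(r^D)$. Thus quadratic curvature decay on average implies
polynomial volume growth.
\end{enumerate}
\end{cor}

The argument is local and allows any upper curvature bound. For $\kappa\in\R$, let
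$\sn$ solve $\sn''=-\kappa\sn$ with $\sn(0)=0$, $\sn'(0)=1$, and let $\cs=\sn'$.

\begin{thm}\label{thm:sphere}
Let $(M^n,g)$, $n\geq3$, be a Riemannian manifold, $x_0\in M$ and
$\kappa\in\R$. Suppose that
\begin{enumerate}
\item[(i)] $0<r<\mathrm{inj}(x_0)$, and $r\leq\frac{\pi}{2\sqrt\kappa}$ if
$\kappa>0$;
\item[(ii)] $\sec\leq\kappa$ on $B(x_0,r)$.
\end{enumerate}
Then the area of $S_r=\partial B(x_0,r)$ satisfies
\begin{equation}\label{eqn:sphere}
|S_r|-n\omega_n\sn^{n-1}(r)\leq\frac{\sn^2(r)}{2(n-2)}
\int_{S_r}\big(n(n-1)\kappa-\Sc\big)\,dA .
\end{equation}
\end{thm}

\begin{cor}\label{cor:hyp}
Let $(M^n,g)$, $n\geq3$, be complete and simply connected with
$\sec\leq\kappa\leq0$. If for some $x_0\in M$,
$$\liminf_{r\to+\infty}\ \sn^2(r)\fint\big(n(n-1)\kappa-\Sc\big)=0,$$
where the average is taken either over $S_r$ or over $B(x_0,r)$, then
$\sec\equiv\kappa$.
\end{cor}

For $\kappa=0$ and $\kappa=-1$ this contains the point-wise gap theorems recalled
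above, with the same rates $o(r^{-2})$ and $o(e^{-2r})$.

Let us describe the method. The volume gained over the model space is an integral
of radial curvatures, weighted by symmetric functions of the principal curvatures
of the geodesic spheres. These weights have no a priori bound. However, the same
weights also generate tangential curvature on all larger spheres, because of the
second Bianchi identity. We express both facts as exact identities, using
Chern's transgression forms \cite{Chern1944}. The first identity is a generating
function form of the comparison formulas for total mean curvatures of
Ghomi--Spruck \cite{GhomiSpruck}, which Ghomi \cite{Ghomi} derived from Chern-type
forms. The second one has a remainder which is quadratic in the curvature. In
every dimension this remainder is a positive combination of
\emph{four-dimensional} Gauss--Bonnet integrands, and so it has a sign by a lemma
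of Milnor and Chern \cite{Chern1955}. Higher powers of the curvature, whose sign
is not determined by the sectional curvature, never appear.

\section{Some preliminaries on geodesic spheres}

We first establish the two identities, and then deduce the results of the
introduction. Throughout, $n\geq3$ and $m=n-1$. In Sections
\ref{sec:comp}--\ref{sec:id} we work under the assumptions of
Theorem~\ref{thm:sphere}.

\subsection{Notation and comparison}\label{sec:comp}
Write $\rho=d(x_0,\cdot)$, $\nu=\nabla\rho$ and $B_r=B(x_0,r)$. At a point
$x\neq x_0$, we use an orthonormal basis $e_1,\dots,e_m,e_n=\nu$ with
$\nabla_{e_i}\nu=\lambda_ie_i$, and its dual basis
$\theta^1,\dots,\theta^m,\theta^n=d\rho$. Lower case indices run from $1$ to $m$,
and the indices $A,B,C,D$ from $1$ to $n$. Let
$R_{ABCD}=\langle R(e_A,e_B)e_D,e_C\rangle$, so that $R_{ABAB}$ is a sectional
curvature, and define
$$W_{ABCD}=\kappa(\delta_{AC}\delta_{BD}-\delta_{AD}\delta_{BC})-R_{ABCD},
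\qquad w_{AB}=W_{ABAB}.$$
Then $W$ is an algebraic curvature tensor with non-negative sectional curvature,
it satisfies the second Bianchi identity, and
\begin{equation}\label{eqn:scal}
\sum_{i<j}w_{ij}+\sum_iw_{in}=\tfrac12\big(n(n-1)\kappa-\Sc\big).
\end{equation}

The Hessian comparison theorem gives
\begin{equation}\label{eqn:hess}
\lambda_i\geq\frac{\cs(\rho)}{\sn(\rho)}\geq0 .
\end{equation}
Hence $|S_t|/\big(n\omega_n\sn^{m}(t)\big)$ is non-decreasing in $t$, with limit
$1$ as $t\to0$, and the same is true for the volume ratio of balls. If either
ratio equals $1$ at $t=r$, then $\lambda_i=\cs(\rho)/\sn(\rho)$ on $B_r$, and so
$B_r$ has constant curvature $\kappa$.

We will use $p$-forms with values in $\Lambda^qTM$, called forms of type $(p,q)$,
with the product
$(\alpha\otimes\xi)(\beta\otimes\eta)=(\alpha\wedge\beta)\otimes(\xi\wedge\eta)$.
Let $d^\nabla$ be the exterior covariant derivative. If $a$ and $b$ have types
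$(p,q)$ and $(p',q')$, then
\begin{equation}\label{eqn:rules}
ab=(-1)^{pp'+qq'}ba,\qquad d^\nabla(ab)=(d^\nabla a)\,b+(-1)^pa\,d^\nabla b .
\end{equation}
In particular, forms $a$ of type $(1,1)$ commute with each other, anti-commute
with the $(0,1)$-form $\nu$, and satisfy
$d^\nabla(a^l)=l\,(d^\nabla a)\,a^{l-1}$. We regard $W$ as the $(2,2)$-form
$$W=\sum_{A<B,\ C<D}W_{ABCD}\,\theta^A\wedge\theta^B\otimes e_C\wedge e_D,$$
and the second Bianchi identity reads $d^\nabla W=0$.

\subsection{Positivity of the four-dimensional Pfaffian}
For an algebraic curvature tensor $W$ on a four-dimensional Euclidean space, define
$\Pf(W)$ by
$$\tfrac12W^2=\Pf(W)\,\theta^1\wedge\dots\wedge\theta^4\otimes
e_1\wedge\dots\wedge e_4 .$$
It does not depend on the orthonormal basis. The next lemma is due to Milnor and
Chern \cite{Chern1955}. We recall its short proof.

\begin{lma}\label{lma:pf}
If $W$ has non-negative sectional curvature, then $\Pf(W)\geq0$.
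\end{lma}

\begin{proof}
Let $I,J$ range over increasing pairs in $\{1,2,3,4\}$ and write
$\theta^I\wedge\theta^{I^c}=\epsilon_I\,\theta^1\wedge\dots\wedge\theta^4$, so
that $\epsilon_I=\epsilon_{I^c}$. Then
$$\Pf(W)=\frac12\sum_{I,J}\epsilon_I\epsilon_JW_{IJ}W_{I^cJ^c}.$$
Let $\Pi$ be a plane of maximal sectional curvature. Choose unit vectors
$e_1\in\Pi$ and $e_3\in\Pi^\perp$ maximizing $W_{1313}$, and complete them by
$e_2\in\Pi$, $e_4\in\Pi^\perp$. The first derivative test for the two maxima gives
$$W_{1213}=W_{1214}=W_{1223}=W_{1224}=0,\qquad W_{1323}=W_{1314}=0.$$
If $I$ and $J$ share exactly one index, then one of the factors $W_{IJ}$,
$W_{I^cJ^c}$ is in this list. The terms with $J=I$ are products of sectional
curvatures, and those with $J=I^c$ are squares.
\end{proof}

We write $\Pf_{ijl}$ for the Pfaffian of the restriction of $W$ to
$\mathrm{span}\{e_i,e_j,e_l,\nu\}$. By Lemma~\ref{lma:pf}, $\Pf_{ijl}\geq0$.

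\subsection{Two integral identities}\label{sec:id}
Fix $r$, and on $\overline{B_r}\setminus\{x_0\}$ put
$$s=r-\rho,\qquad\mu_i=\cs(s)+\lambda_i\sn(s).$$
By \eqref{eqn:hess} and the addition formula, $\mu_i\geq\sn(r)/\sn(\rho)>0$.

\begin{prop}\label{prop:id}
We have
\begin{equation}\label{eqn:id1}
|S_r|-n\omega_n\sn^m(r)=\int_{B_r}\sn(s)\sum_iw_{in}\prod_{a\neq i}\mu_a\dv
\end{equation}
and
\begin{equation}\label{eqn:id2}
\begin{split}
\int_{S_r}\sum_{i<j}w_{ij}\,dA
&=\int_{B_r}\sum_{i\neq j}w_{in}\lambda_j\prod_{a\neq i,j}\mu_a\dv\\
&\quad+\int_{B_r}\sn(s)\sum_{i<j<l}\Pf_{ijl}\prod_{a\neq i,j,l}\mu_a\dv .
\end{split}
\end{equation}
The sum over $i\neq j$ is over ordered pairs, and the last term is absent if
$n=3$.
\end{prop}

\begin{proof}
Orient $B_r$, give the spheres the boundary orientation, and take
$e_1,\dots,e_m$ positively oriented. Thus $dA=\theta^1\wedge\dots\wedge\theta^m$
and $d\mathrm{vol}=d\rho\wedge dA$. We identify $\Lambda^nTM$ with $\R$ through
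the parallel section $e_1\wedge\dots\wedge e_m\wedge\nu$. Forms of type $(p,n)$
then become ordinary forms, on which $d^\nabla=d$. All the forms below are
defined invariantly and are smooth away from $x_0$. The principal basis is only
used to evaluate them at a point.

\medskip
\noindent\emph{Step 1: the form $\Theta$.}
Let
$$\bar\theta=\sum_i\theta^i\otimes e_i,\qquad
\psi=d^\nabla\nu=\sum_i\lambda_i\theta^i\otimes e_i,$$
$$\Theta=\cs(s)\,\bar\theta+\sn(s)\,\psi=\sum_i\mu_i\theta^i\otimes e_i .$$
Decompose $W=W^\top+Z\nu$, where $W^\top$ takes values in $\Lambda^2\nu^\perp$ and
$$Z=\sum_{A<B}\sum_iW_{ABin}\,\theta^A\wedge\theta^B\otimes e_i .$$
The part of $Z$ containing $d\rho$ is $-d\rho\,Y$, where
$Y=\sum_{i,j}W_{jnin}\,\theta^j\otimes e_i$.

Since the connection is torsion free, $d^\nabla(\bar\theta+d\rho\,\nu)=0$. Also
$d^\nabla\psi=R(\cdot,\cdot)\nu$. Therefore
$$d^\nabla\bar\theta=d\rho\,\psi,\qquad
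d^\nabla\psi=-\kappa\,d\rho\,\bar\theta-Z.$$
Together with $d(\cs(s))=\kappa\sn(s)\,d\rho$ and $d(\sn(s))=-\cs(s)\,d\rho$,
this gives
\begin{equation}\label{eqn:dTheta}
d^\nabla\Theta=-\sn(s)\,Z .
\end{equation}
Consider the $m$-forms
$$\Phi_0=\frac{\Theta^m\nu}{m!},\qquad\Phi_1=\frac{W\,\Theta^{m-2}\nu}{(m-2)!}.$$
Their restrictions to a geodesic sphere about $x_0$ are
\begin{equation}\label{eqn:restr}
\Phi_0=\prod_a\mu_a\,dA,\qquad
\Phi_1=\sum_{i<j}w_{ij}\prod_{a\neq i,j}\mu_a\,dA .
\end{equation}
Here and below only diagonal components of the curvature factors contribute. The
reason is that a product of copies of $\Theta$ and $\psi$ is a combination of
terms $\theta^L\otimes e_L$ with the same multi-index $L$ in both places.

\medskip
\noindent\emph{Step 2: the derivative of $\Phi_0$.}
The product $\Theta^m\psi$ takes values in $\Lambda^n\nu^\perp=0$. So by
\eqref{eqn:rules} and \eqref{eqn:dTheta},
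\begin{equation}\label{eqn:dPhi0}
\begin{split}
d\Phi_0&=-\sn(s)\frac{Z\,\Theta^{m-1}\nu}{(m-1)!}
=\sn(s)\,d\rho\,\frac{Y\,\Theta^{m-1}\nu}{(m-1)!}\\
&=\sn(s)\sum_iw_{in}\prod_{a\neq i}\mu_a\dv .
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 3: the derivative of $\Phi_1$.}
Using also $d^\nabla W=0$, we get
\begin{equation}\label{eqn:dPhi1}
d\Phi_1=(-1)^m\frac{W\,\Theta^{m-2}\psi}{(m-2)!}
-\sn(s)\frac{WZ\,\Theta^{m-3}\nu}{(m-3)!},
\end{equation}
where the second term is absent if $m=2$. In the first term, only the part $Z\nu$
of $W$ contributes. Moving $\nu$ past $m-1$ forms of type $(1,1)$, we find that
this term equals
\begin{equation}\label{eqn:first}
-\frac{Z\,\psi\,\Theta^{m-2}\nu}{(m-2)!}
=d\rho\,\frac{Y\psi\,\Theta^{m-2}\nu}{(m-2)!}
=\sum_{i\neq j}w_{in}\lambda_j\prod_{a\neq i,j}\mu_a\dv .
\end{equation}
For the second term, $\nu^2=0$ gives $W^2=(W^\top)^2+2W^\top Z\nu$. Since
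$(W^\top)^2\Theta^{m-3}$ takes values in $\Lambda^n\nu^\perp=0$,
$$\tfrac12W^2\Theta^{m-3}=W^\top Z\nu\,\Theta^{m-3}
=(-1)^{m-3}\,WZ\,\Theta^{m-3}\nu .$$
On the other hand, the definition of $\Pf_{ijl}$ and
$\theta^1\wedge\dots\wedge\theta^n=(-1)^m\dv$ give
$$\frac{W^2\Theta^{m-3}}{2\,(m-3)!}
=(-1)^m\sum_{i<j<l}\Pf_{ijl}\prod_{a\neq i,j,l}\mu_a\dv .$$
Hence the second term of \eqref{eqn:dPhi1}, with its sign, is
\begin{equation}\label{eqn:second}
\sn(s)\sum_{i<j<l}\Pf_{ijl}\prod_{a\neq i,j,l}\mu_a\dv .
\end{equation}

\medskip
\noindent\emph{Step 4: Stokes' theorem on $B_r\setminus B_\varepsilon$.}
On $S_r$ we have $s=0$ and $\mu_i=1$, so by \eqref{eqn:restr} the integrals of
$\Phi_0$ and $\Phi_1$ there are $|S_r|$ and $\int_{S_r}\sum_{i<j}w_{ij}$. On
$S_\varepsilon$ we have $\lambda_i=\varepsilon^{-1}+O(\varepsilon)$, and hence
$\mu_i=\varepsilon^{-1}\sn(r)+O(1)$. As $\varepsilon\to0$,
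$$\int_{S_\varepsilon}\Phi_0\to n\omega_n\sn^m(r),\qquad
\int_{S_\varepsilon}\Phi_1=O(\varepsilon^2).$$
The integrands in \eqref{eqn:dPhi0}, \eqref{eqn:first} and \eqref{eqn:second} are
$O(\rho^{2-n})$ near $x_0$, so we may let $\varepsilon\to0$. This proves both
identities.
\end{proof}

\subsection{Monotonicity of the total scalar curvature}
On a Cartan--Hadamard manifold, denote
$$E(r):=\int_{B_r}|\Sc|\dv .$$
The last ingredient is the usual stress-energy monotonicity, as in
\cite{Price}, applied to the Einstein tensor.

\begin{lma}\label{lma:mono}
The function $r^{2-n}E(r)$ is non-decreasing.
\end{lma}

\begin{proof}
The tensor $G=\Ric-\frac12\Sc g$ is divergence free and has trace
$\frac{n-2}2|\Sc|$. For a unit vector $v$, the number $-G(v,v)$ is the sum of the
sectional curvatures of the coordinate planes of an orthonormal basis of
$v^\perp$. Thus $0\leq G\leq\frac12|\Sc|\,g$. Since $\nabla^2(\rho^2/2)\geq g$,
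$$\frac r2E'(r)\geq r\int_{S_r}G(\nu,\nu)\,dA
=\int_{B_r}\big\langle G,\nabla^2(\rho^2/2)\big\rangle\dv\geq\frac{n-2}2E(r),$$
which is the assertion.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Since $\cs(s)\geq0$, the function $\lambda\mapsto\lambda/(\cs(s)+\lambda\sn(s))$
is non-decreasing. By \eqref{eqn:hess},
$$\frac{\lambda_j}{\mu_j}\geq\frac{\cs(\rho)}{\sn(r)}\geq\frac{\sn(s)}{\sn^2(r)},$$
where the second inequality holds because
$\sn(s)=\sn(r)\cs(\rho)-\cs(r)\sn(\rho)$ and $\cs(r)\geq0$. For each $i$ there are
$n-2$ indices $j\neq i$. Discarding the last term of \eqref{eqn:id2} by
Lemma~\ref{lma:pf} and then using \eqref{eqn:id1}, we obtain
\begin{align*}
\int_{S_r}\sum_{i<j}w_{ij}\,dA
&\geq\frac{n-2}{\sn^2(r)}\int_{B_r}\sn(s)\sum_iw_{in}\prod_{a\neq i}\mu_a\dv\\
&=\frac{n-2}{\sn^2(r)}\big(|S_r|-n\omega_n\sn^m(r)\big).
\end{align*}
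Now \eqref{eqn:sphere} follows from \eqref{eqn:scal} and $w_{in}\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Suppose that $\sec\not\equiv\kappa$. By Section~\ref{sec:comp}, there are
$\beta,r_0>0$ such that $n\omega_n\sn^m(t)\leq(1-\beta)|S_t|$ for all $t\geq r_0$.
Theorem~\ref{thm:sphere} gives
$$\sn^2(t)\fint_{S_t}\big(n(n-1)\kappa-\Sc\big)\,dA\geq2(n-2)\beta
\qquad\text{for }t\geq r_0 .$$
Since $\sn$ is increasing, integration over $t\in[r_0,r]$ also gives
$$\sn^2(r)\fint_{B_r}\big(n(n-1)\kappa-\Sc\big)\dv
\geq2(n-2)\beta\left(1-\frac{\Vol\, B_{r_0}}{\Vol\, B_r}\right).$$
As $\Vol\, B_r\to+\infty$, both forms of the hypothesis are contradicted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Take $\kappa=0$. At each point other than $x_0$, define
$$P(\tau)=\sum_iw_{in}\prod_{a\neq i}(1+\tau\lambda_a).$$
This is a polynomial in $\tau$ of degree at most $n-2$, with non-negative
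coefficients that do not depend on $r$, and $P(0)=|\Ric(\nu,\nu)|$.
Proposition~\ref{prop:id} and Lemma~\ref{lma:pf} show that for all $t>0$,
\begin{align*}
|S_t|-n\omega_nt^{m}&=\int_{B_t}(t-\rho)P(t-\rho)\dv,\\
\int_{S_t}\sum_{i<j}w_{ij}\,dA&\geq\int_{B_t}P'(t-\rho)\dv .
\end{align*}
Integrating the first relation in $t$ gives
\begin{equation}\label{eqn:V}
\Vol\, B_r-\omega_nr^n=\int_{B_r}\int_0^{r-\rho}\tau P(\tau)\,d\tau\dv .
\end{equation}
Integrating the second one, adding $\int_{B_t}P(0)$ to both sides and using
\eqref{eqn:scal} gives
$$\tfrac12E(t)\geq\int_{B_t}P(t-\rho)\dv .$$
We multiply this by $r-t$ and integrate over $[0,r]$ to get
\begin{equation}\label{eqn:E}
\frac12\int_0^r(r-t)E(t)\,dt\geq
\int_{B_r}\int_0^{r-\rho}(r-\rho-\tau)P(\tau)\,d\tau\dv .
\end{equation}
For $0\leq l\leq n-2$ and $L>0$,
$$\int_0^L\tau^{l+1}d\tau=(l+1)\int_0^L(L-\tau)\tau^l\,d\tau
\leq(n-1)\int_0^L(L-\tau)\tau^l\,d\tau .$$
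Applying this to each monomial of $P$, we deduce from \eqref{eqn:V} and
\eqref{eqn:E} that
\begin{equation}\label{eqn:VE}
\Vol\, B_r\leq U(r):=\omega_nr^n+\frac{n-1}2\int_0^r(r-t)E(t)\,dt .
\end{equation}
By Fubini's theorem and Lemma~\ref{lma:mono},
\begin{align*}
\frac12\int_{B_r}(r-\rho)^2|\Sc|\dv=\int_0^r(r-t)E(t)\,dt
&\leq\frac{E(r)}{r^{n-2}}\int_0^r(r-t)t^{n-2}dt\\
&=\frac{r^2E(r)}{n(n-1)} .
\end{align*}
This proves both inequalities in \eqref{eqn:vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Dividing \eqref{eqn:vol} by $\Vol\, B_r$, we have
$$k(x_0,r)\geq2n\left(1-\frac{\omega_nr^n}{\Vol\, B_r}\right)$$
for all $r>0$, and \eqref{eqn:gap} follows as $r\to+\infty$. In case (ii) it gives
$\AVR(g)<+\infty$. In case (i) it gives $\AVR(g)=1$, so $(M,g)$ is Euclidean by
Section~\ref{sec:comp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
(a) The limit exists by Lemma~\ref{lma:mono}, and the lower bound follows from
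Theorem~\ref{thm:vol}. For the upper bound, assume $v=\AVR(g)<+\infty$. Every ball
of radius $t$ then has volume between $\omega_nt^n$ and $v\omega_nt^n$. For
$y\in M$, let $\nu_y=\nabla d(y,\cdot)$. Applying \eqref{eqn:V} to $B(y,4r)$ and
using $P(\tau)\geq P(0)$, we get
\begin{equation}\label{eqn:radial}
2r^2\int_{B(y,2r)}|\Ric(\nu_y,\nu_y)|\dv\leq(v-1)\,\omega_n(4r)^n .
\end{equation}
Let $\mathcal N$ be a maximal $r/2$-separated subset of $B_{2r}$. By the volume
bounds, it has at most $9^nv$ points. Given $z\in B_r$, let $e\in T_zM$ be a unit
eigenvector for the largest eigenvalue of $-\Ric$, which is at least $|\Sc|/n$.
Some $y\in\mathcal N$ is within distance $r/2$ of $\exp_z(re)$, and in particular
$z\in B(y,2r)$. Since $\exp_z^{-1}$ is $1$-Lipschitz, the angle between $e$ and
$-\nu_y(z)$ is at most $\pi/6$. As $-\Ric\geq0$, this gives
$|\Ric(\nu_y,\nu_y)|\geq\frac3{4n}|\Sc|$ at $z$. Summing \eqref{eqn:radial} over
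$y\in\mathcal N$ yields $E(r)\leq C(n)\,v(v-1)\,r^{n-2}$.

(b) By \eqref{eqn:VE} and the hypothesis, for all large $r$,
$$U''=n(n-1)\omega_nr^{n-2}+\frac{n-1}2E
\leq n(n-1)\omega_nr^{n-2}+\frac{D(D-1)}{r^2}U .$$
Define $c>0$ by $c\,\big(D(D-1)-n(n-1)\big)=n(n-1)\omega_n$, and let $F=U+cr^n$.
Then $F''\leq D(D-1)r^{-2}F$, that is, $\big(r^{2D}(r^{-D}F)'\big)'\leq0$. Hence
$(r^{-D}F)'\leq Cr^{-2D}$ for large $r$, and $\Vol\, B_r\leq F=O(r^D)$.
\end{proof}

\begin{rem}\label{rem:sharp}
To see that the constants are sharp, let $M=\Sigma\times\R^{n-2}$, where $\Sigma$
is the plane with metric $dt^2+f(t)^2d\varphi^2$, $f(0)=0$, and
$$f'(t)=v-(v-1)e^{-t^2}\quad(1<v<+\infty)
\qquad\text{or}\qquad f'(t)=1+\log(1+t^2).$$
The metric is smooth and has $\sec\leq0$, since $f''\geq0$. The disc of radius $t$
in $\Sigma$ has total curvature $-2\pi(f'(t)-1)$ and area asymptotic to
$\pi t^2f'(t)$. Moreover $f'(at)/f'(t)\to1$ as $t\to+\infty$ for each $a>0$.
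Integrating over $\R^{n-2}$ and using $2\pi\omega_{n-2}=n\omega_n$, we find
$$\Vol\, B_r\sim\omega_nr^nf'(r),\qquad E(r)\sim2n\omega_nr^{n-2}\big(f'(r)-1\big)$$
for balls about the origin. In the first case $\AVR(g)=v$ and
$k(x_0,r)\to2n(1-1/v)$. In the second case $\AVR(g)=+\infty$ and
$k(x_0,r)\to2n$. Thus \eqref{eqn:gap} and the lower bound in
Corollary~\ref{cor:growth}(a) are equalities for these manifolds, and neither
constant in \eqref{eqn:vol} can be lowered.
\end{rem}

\end{document}
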